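\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}

\begin{document}

\title[A short proof of Morse index bounds]{A short proof of the Morse index bounds for radial nodal solutions of H\'enon type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B06; 35J15; 35J61}
\keywords{H\'enon equation; Nodal solutions; Morse index; Test functions}

\begin{abstract}
Let $u$ be a radial sign changing solution of
\[
-\Delta u=|x|^{\alpha}f(u)\ \ \text{in}\ \ \Omega,\qquad u=0\ \ \text{on}\ \ \partial\Omega,
\]
in a planar disc or annulus, with $n(u)$ nodal sets. Moreira dos Santos and Pacella showed that its Morse index is at least $3$, and at least $\alpha+3$ for even $\alpha$, and that $3$ can be replaced by $n(u)+2$ in both bounds when $f$ is superlinear. We obtain all these estimates at once by testing the second variation with a truncation of $r^{-\alpha/2}u'(r)$, slightly perturbed, times sines and cosines. No change of variable, eigenvalue problem or result on autonomous equations is needed. The same computation gives the later and stronger bound of Amadori and Gladiali in every dimension.
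\end{abstract}
\maketitle

\section{Introduction}

This note is about classical radial solutions $u\in C^2(\Omega)\cap C(\overline\Omega)$ of
\begin{equation}\label{problem}
-\Delta u=|x|^{\alpha}f(u)\ \ \text{in}\ \ \Omega,\qquad u=0\ \ \text{on}\ \ \partial\Omega.
\end{equation}
Throughout, $\alpha\geq0$, $f\in C^1(\mathbb R)$, and $\Omega\subset\mathbb R^N$, $N\geq2$, is a ball or an annulus with center $0$. The second variation at $u$ is the bilinear form
\[
Q_u(\varphi,\chi)=\int_\Omega\left(\nabla\varphi\cdot\nabla\chi-|x|^\alpha f'(u)\,\varphi\chi\right)dx,\qquad \varphi,\chi\in H^1_0(\Omega).
\]
The Morse index $m(u)$ is the largest dimension of a subspace on which $Q_u$ is negative definite, and $m_{\rm rad}(u)$ is defined likewise using radial functions only. The components of $\{u\neq0\}$ are called nodal sets, and $n(u)$ is their number. We call $f$ superlinear if
\begin{equation}\label{superlinear}
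f'(s)>\frac{f(s)}{s}\quad\text{for all } s\neq0.
\end{equation}

For $\alpha=0$, Aftalion and Pacella \cite{AP} proved that $m(u)\geq N+1$ whenever the radial solution $u$ changes sign; see \cite{BD,DIP} for bounds that grow with $n(u)$. These results come from the fact that $\partial u/\partial x_i$ solves the linearized equation, which is no longer true for $\alpha>0$. In the plane this obstacle was overcome in \cite{MP}.

\begin{theoremA}[Moreira dos Santos and Pacella]
Assume $N=2$, $\alpha>0$ and $f\in C^{1,\beta}_{\rm loc}(\mathbb R)$. Every radial sign changing solution $u$ of \eqref{problem} satisfies $m(u)\geq3$, and $m(u)\geq\alpha+3$ when $\alpha$ is an even integer. Under \eqref{superlinear} these bounds improve to $n(u)+2$ and $n(u)+\alpha+2$, respectively.
\end{theoremA}

Under the usual variational hypotheses a least energy nodal solution has Morse index $2$, see \cite{BW}, so Theorem A shows that it cannot be radial.

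The proof in \cite{MP} transfers the eigenfunctions of \cite{AP} from an autonomous problem by the map $y\mapsto|y|^{-\alpha/(\alpha+2)}y$. For even $\alpha$ it also uses a second map, acting on the angle, and first eigenfunctions of sectors. We know of two later proofs, both with stronger conclusions. Amadori and Gladiali \cite{AG2} treat every $N\geq2$ and $\alpha\geq0$. They express $m(u)$ through the eigenvalues of a singular problem, whose theory is developed in \cite{AG1}, and estimate these eigenvalues after passing to the variable $t=r^{1+\alpha/2}$. Da Silva and Moreira dos Santos \cite{SM} refine the planar bound by combining the singular eigenvalues, the change of variable and the autonomous result of \cite{DIP}. See also \cite{LWZ} for a blow-up approach as $\alpha\to\infty$.

Our purpose is to prove the following statement directly. It contains all four estimates of Theorem A.

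\begin{theorem}\label{main}
Assume $N=2$. Every radial sign changing solution $u$ of \eqref{problem} satisfies
\[
m(u)\geq 2\lfloor\alpha/2\rfloor+3,
\]
and, under \eqref{superlinear},
\[
m(u)\geq n(u)+2\lfloor\alpha/2\rfloor+2.
\]
\end{theorem}

The idea is to keep the function $w=r^{-\alpha/2}u'$ between a maximum point and a minimum point of $u$, and to replace it by zero elsewhere. The second variation at angular frequency $1+\alpha/2$ vanishes on this truncation. Since the truncation has a corner, a small perturbation makes that second variation negative, and the same profile then works for all lower frequencies. The only tools are an integration by parts, uniqueness for a linear ordinary differential equation, and the orthogonality of sines and cosines.

The ingredients have a history. Up to a constant factor, $w$ is the derivative $du/dt$ of the transformed solution used in \cite{MP,AG2}. Thus equation \eqref{second} below is the differentiated autonomous equation written in the original variable, and Proposition \ref{negative} corresponds to the estimate of the first singular eigenvalue in \cite{AG2}, which is the closest earlier work. Using a derivative of $u$ between critical radii is an idea from the autonomous theory \cite{AP,BD,DIP}. Test functions made of $u'$, powers of $r$ and truncations are standard for stable radial solutions \cite{CC,V}, and were applied to the weight $|x|^\alpha$ by Mart\'inez-Baena and Villegas \cite{MV}. The perturbation at a corner is the classical argument for conjugate points; cf. \cite[\S15]{M}. What we contribute is the observation that these elementary devices suffice, so that the transformations and the spectral theory can be dropped. The estimates themselves are not new.

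With one truncation for each nodal set after the first, the argument also gives \cite[Theorem 1.1]{AG2} in the present setting of classical solutions and $C^1$ nonlinearities. Let $N_k$ be the dimension of the space of spherical harmonics of degree $k$ on $S^{N-1}$.

\begin{theorem}[Amadori and Gladiali]\label{general}
For any $N\geq2$, every radial sign changing solution $u$ of \eqref{problem} satisfies
\[
m(u)\geq m_{\rm rad}(u)+(n(u)-1)\sum_{k=1}^{\lfloor\alpha/2\rfloor+1}N_k.
\]
Moreover $m_{\rm rad}(u)\geq n(u)-1$, and $m_{\rm rad}(u)\geq n(u)$ under \eqref{superlinear}.
\end{theorem}

Section \ref{sec:prelim} constructs the radial profile and Section \ref{sec:main} deduces Theorem \ref{main}. Section \ref{sec:general}, which is not needed for Theorem A, proves Theorem \ref{general}. None of the proofs uses a result from the works cited above.

\section{Preliminary results}\label{sec:prelim}

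Here and in Section \ref{sec:main}, $N=2$ and $u=u(r)$ is a radial sign changing solution of \eqref{problem}. The radius $r=|x|$ ranges over $[a,b]$, with $a=0$ for the ball. We set
\[
\mu=1+\frac\alpha2,\qquad V(r)=r^\alpha f'(u(r)),\qquad w(r)=r^{-\alpha/2}u'(r).
\]

\subsection{A weighted derivative}
The equation reads $(ru')'=-r^{1+\alpha}f(u)$, so $u\in C^3(a,b)$ and $u'$ is bounded.

\begin{lemma}\label{derivative}
The function $w$ solves
\begin{equation}\label{second}
(rw')'=\Big(\frac{\mu^2}{r^2}-V\Big)rw\quad\text{in}\ \ (a,b),
\end{equation}
and $w'\neq0$ at each zero of $w$ in $(a,b)$. If $a=0$, then $w$ extends to a Lipschitz function on $[0,b]$ with $w(0)=0$.
\end{lemma}

\begin{proof}
Since $ru'=r^\mu w$, the equation for $u$ becomes
\begin{equation}\label{first}
rw'+\mu w=-r^\mu f(u).
\end{equation}
Applying $r\frac{d}{dr}-\mu$ to both sides gives $r(rw')'-\mu^2w=-r^{\mu+1}f'(u)u'=-r^2Vw$, which is \eqref{second}. If $w$ and $w'$ vanished at the same point of $(a,b)$, uniqueness for this linear equation would give $w\equiv0$, and $u$ would be constant. If $a=0$, then $r^\mu w=-\int_0^rs^{1+\alpha}f(u)\,ds=O(r^{2\mu})$. Hence $w=O(r^\mu)$ and, by \eqref{first}, $w'=O(r^{\mu-1})$ is bounded.
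\end{proof}

\subsection{A negative direction}
Let $X$ be the space of Lipschitz functions on $[a,b]$ that vanish at $a$ and $b$. For $g\in X$ both $g'$ and $g/r$ are bounded. Therefore $g(r)Y(\theta)\in H^1_0(\Omega)$ for every smooth function $Y$ on the circle, and we may define
\[
q(g,h)=\int_a^b\Big[g'h'+\Big(\frac{\mu^2}{r^2}-V\Big)gh\Big]r\,dr,\qquad g,h\in X.
\]

\begin{proposition}\label{negative}
There exists $\psi\in X$ with $q(\psi,\psi)<0$.
\end{proposition}

\begin{proof}
Let $r_1<r_2$ be radii at which $u$ attains, in some order, its positive maximum and its negative minimum. Both lie in $(a,b)$, except that $r_1$ may be the center of the ball. In all cases $w(r_1)=w(r_2)=0$, and the function $z$ equal to $w$ on $[r_1,r_2]$ and to $0$ elsewhere belongs to $X$. Integrating by parts and using \eqref{second}, we get
\begin{equation}\label{parts}
q(z,h)=r_2\,w'(r_2)\,h(r_2)\quad\text{for all } h\in X \text{ with } h(r_1)=0.
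\end{equation}
In particular $q(z,z)=0$. Since $r_1<r_2<b$ and $w'(r_2)\neq0$, we can choose $h$ in \eqref{parts} so that $q(z,h)=-1$. Then $\psi=z+\varepsilon h$ satisfies
\[
q(\psi,\psi)=-2\varepsilon+\varepsilon^2q(h,h)<0
\]
for small $\varepsilon>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
It suffices to exhibit the stated number of pairwise $Q_u$-orthogonal functions $\varphi$ with $Q_u(\varphi,\varphi)<0$. Take $\psi$ from Proposition \ref{negative} and consider the $2\lfloor\mu\rfloor=2\lfloor\alpha/2\rfloor+2$ functions
\begin{equation}\label{family}
\psi(r)\cos k\theta,\quad \psi(r)\sin k\theta,\qquad k=1,\dots,\lfloor\mu\rfloor.
\end{equation}
In polar coordinates $\nabla\varphi\cdot\nabla\chi=\varphi_r\chi_r+r^{-2}\varphi_\theta\chi_\theta$. So each $\varphi$ in \eqref{family} satisfies
\[
Q_u(\varphi,\varphi)=\pi\int_a^b\Big[(\psi')^2+\Big(\frac{k^2}{r^2}-V\Big)\psi^2\Big]r\,dr\leq\pi\,q(\psi,\psi)<0.
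\]
Distinct members of $\{1,\cos\theta,\sin\theta,\cos2\theta,\dots\}$ are orthogonal in $L^2(0,2\pi)$, and so are their derivatives. Integrating first in $\theta$, we see that the functions \eqref{family} are $Q_u$-orthogonal to each other and to all radial functions.

It remains to add radial functions. One is $\psi$ itself, because $Q_u(\psi,\psi)\leq2\pi\,q(\psi,\psi)<0$. This proves the first estimate.

Under \eqref{superlinear} we add instead the radial Lipschitz functions $u_A=u\mathbf 1_A\in H^1_0(\Omega)$, one for each nodal set $A$. They are pairwise $Q_u$-orthogonal, the nodal sets being disjoint. Testing \eqref{problem} with $u_A$ gives $\int_A|\nabla u|^2dx=\int_A|x|^\alpha f(u)u\,dx$, whence
\begin{equation}\label{nodal}
Q_u(u_A,u_A)=\int_A|x|^\alpha\Big(\frac{f(u)}{u}-f'(u)\Big)u^2\,dx<0.
\end{equation}
This proves the second estimate.
\end{proof}

\begin{remark}
The perturbation $\varepsilon h$ is needed only for $k=\mu$, that is, for the top frequency when $\alpha$ is even. For integers $1\leq k<\mu$, the identity $q(z,z)=0$ shows that the explicit functions $\varphi=z(r)\cos k\theta$ and $\varphi=z(r)\sin k\theta$ already satisfy
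\[
Q_u(\varphi,\varphi)=-\pi(\mu^2-k^2)\int_{r_1}^{r_2}r^{-1-\alpha}\,u'(r)^2\,dr<0.
\]
\end{remark}

\section{Several truncations: proof of Theorem \ref{general}}\label{sec:general}

Now let $N\geq2$. We keep the notation $\mu$, $V$, $w$, $X$ of Section \ref{sec:prelim} and put
\[
\Lambda=\mu(\mu+N-2),\qquad q(g,h)=\int_a^b\Big[g'h'+\Big(\frac{\Lambda}{r^2}-V\Big)gh\Big]r^{N-1}dr.
\]

\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
The equation $(r^{N-1}u')'=-r^{N-1+\alpha}f(u)$ can be written as $rw'+(\mu+N-2)w=-r^\mu f(u)$. Applying $r\frac{d}{dr}-\mu$ gives $r^2w''+(N-1)rw'-\Lambda w=-r^2Vw$, that is,
\begin{equation}\label{secondN}
(r^{N-1}w')'=\Big(\frac{\Lambda}{r^2}-V\Big)r^{N-1}w\quad\text{in}\ \ (a,b).
\end{equation}
As in Lemma \ref{derivative}, the zeros of $w$ in $(a,b)$ are simple. In the ball $r^{N-1}u'=O(r^{N+\alpha})$, so again $w=O(r^\mu)$ and $w'$ is bounded.

Take any finite number $n\geq2$ of nodal sets, and in each of them a radius at which $|u|$ is largest. Call these radii $r_1<\dots<r_n$. They are zeros of $w$, and $r_2,\dots,r_n\in(a,b)$. For $2\leq i\leq n$ let $z_i=w\mathbf 1_{[r_1,r_i]}\in X$. By \eqref{secondN},
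\[
q(z_i,h)=r_i^{N-1}w'(r_i)\,h(r_i)\quad\text{for all } h\in X \text{ with } h(r_1)=0.
\]
Each $z_j$ vanishes at $r_1,\dots,r_n$, so $q(z_i,z_j)=0$. For $2\leq j\leq n$ choose $h_j\in X$ vanishing at all the $r_i$ with $i\neq j$ and such that $r_j^{N-1}w'(r_j)h_j(r_j)=-1$. Then $q(z_i,h_j)=-\delta_{ij}$, and the matrix
\[
q(z_i+\varepsilon h_i,\,z_j+\varepsilon h_j)=-2\varepsilon\,\delta_{ij}+\varepsilon^2q(h_i,h_j),\qquad 2\leq i,j\leq n,
\]
is negative definite for small $\varepsilon>0$. Thus $q$ is negative definite on a subspace $W\subset X$ of dimension $n-1$.

Fix an orthonormal basis of $L^2(S^{N-1})$ made of spherical harmonics. If $Y$ belongs to it and has degree $k\leq\mu$, then $-\Delta_{S^{N-1}}Y=k(k+N-2)Y$ with $k(k+N-2)\leq\Lambda$. Hence, for $g\in W\setminus\{0\}$,
\[
Q_u(gY,gY)=\int_a^b\Big[(g')^2+\Big(\frac{k(k+N-2)}{r^2}-V\Big)g^2\Big]r^{N-1}dr\leq q(g,g)<0.
\]
The case $k=0$ gives $m_{\rm rad}(u)\geq n-1$. The spaces $\{gY:g\in W\}$, with $Y$ of degree $1\leq k\leq\mu$, are $Q_u$-orthogonal to each other and to all radial functions. Therefore
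\[
m(u)\geq m_{\rm rad}(u)+(n-1)\sum_{k=1}^{\lfloor\mu\rfloor}N_k.
\]
Taking the supremum over $n\leq n(u)$ yields the first two estimates. Finally, \eqref{nodal} holds in every dimension and gives $m_{\rm rad}(u)\geq n(u)$ under \eqref{superlinear}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
A. Aftalion and F. Pacella, \emph{Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 339--344.

\bibitem{AG1}
A. L. Amadori and F. Gladiali, \emph{On a singular eigenvalue problem and its applications in computing the Morse index of solutions to semilinear PDE's}, arXiv:1805.04321.

\bibitem{AG2}
A. L. Amadori and F. Gladiali, \emph{On a singular eigenvalue problem and its applications in computing the Morse index of solutions to semilinear PDE's, Part II}, arXiv:1906.00368.

\bibitem{BD}
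T. Bartsch and M. Degiovanni, \emph{Nodal solutions of nonlinear elliptic Dirichlet problems on radial domains}, Rend. Lincei Mat. Appl. \textbf{17} (2006), 69--85.

\bibitem{BW}
T. Bartsch and T. Weth, \emph{A note on additional properties of sign changing solutions to superlinear elliptic equations}, Topol. Methods Nonlinear Anal. \textbf{22} (2003), 1--14.

\bibitem{CC}
X. Cabr\'e and A. Capella, \emph{Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. \textbf{238} (2006), 709--733.

\bibitem{SM}
W. L. da Silva and E. Moreira dos Santos, \emph{Monotonicity of the Morse index of radial solutions of the H\'enon equation in dimension two}, arXiv:1812.03098.

\bibitem{DIP}
F. De Marchis, I. Ianni and F. Pacella, \emph{A Morse index formula for radial solutions of Lane--Emden problems}, arXiv:1605.03357.

\bibitem{LWZ}
Z. Lou, T. Weth and Z. Zhang, \emph{Symmetry breaking via Morse index for equations and systems of H\'enon--Schr\"odinger type}, arXiv:1803.02712.

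\bibitem{MV}
J. S. Mart\'inez-Baena and S. Villegas, \emph{A priori estimates of stable solutions of the general Hardy--H\'enon equation in the ball}, arXiv:2506.21515.

\bibitem{M}
J. Milnor, \emph{Morse Theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem{MP}
E. Moreira dos Santos and F. Pacella, \emph{Morse index of radial nodal solutions of H\'enon type equations in dimension two}, arXiv:1503.02999.

\bibitem{V}
S. Villegas, \emph{Non-energy semi-stable radial solutions}, arXiv:1405.1241.

\end{thebibliography}

\end{document}
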